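# Magnetization reversal times in long 2D Ising systems with any number of interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the slowest time scale of the Ising model with Metropolis dynamics on a long $B\times L$ torus, at any fixed temperature below the critical one. We prove that, as $B\to\infty$, both the relaxation time and the decay time of the intervals between sign changes of the magnetization equal $(1+o(1))\,\xi^2/D_B$. Here $\xi$ is the exactly known correlation length of the cylinder and $D_B$ is the diffusion coefficient of one interface. The result is uniform in $L\ge e^{\epsilon B}$, with no upper limit on $L$. It covers reversal through a single strip, the regime of many interfaces, and the crossover between them.

## I. Introduction

When two coexisting phases are confined to a long narrow region, such as a wire or a pore, they alternate in domains separated by transverse interfaces. For the Ising model on a cylinder of circumference $B$, the domain length is of the order of a correlation length $\xi$ that grows exponentially with $B$ [1,2]. A system of length $L\ll\xi$ is almost always in one phase and reverses through a rare activated event. A system with $L\gg\xi$ always contains many interfaces, and its magnetization changes sign without crossing a barrier.

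Brendel, Barkema and van Beijeren [3] treated the first regime with an approximate master equation for the magnetization. They assumed at most one strip of the opposite phase, and took the interface diffusion coefficient from simulations with antiperiodic boundaries. They noted that their reversal time is roughly independent of $L$, and that the theory needs $L\ll\xi$.

On the rigorous side, the exponential rate of the relaxation time at fixed temperature is known for squares with free boundaries [4,5]. Kim and Seo [6] obtained the prefactor of the reversal time on square tori in a limit where the temperature tends to zero. Ganguly and Gheissari [7] recently proved polynomial mixing with plus boundaries. None of these results covers the regime of many interfaces.

Here we remove both the master-equation approximation and the single-strip assumption. The law we obtain is that of Glauber's chain [8], whose explanation by diffusing domain walls is well known [9]. Our contribution is to prove it, with its constant, for the two-dimensional model, in which interfaces are rough and the equations of motion do not close. We use a block argument adapted from Martinelli [4], a variational mobility in the spirit of Spohn [10], and a weighted form of Knabe's argument [11].

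Section II defines the model and states the theorem. Section III constructs a one-dimensional Ising chain hidden in the equilibrium state and bounds local relaxation times. Section IV completes the proof, and Section V discusses the result.

## II. Description of the model and main result

The lattice consists of $L$ columns, each a ring of $B$ spins. We write $\sigma_j$ for the state of column $j$ and impose $\sigma_{j+L}=\pm\sigma_j$. The upper sign is the periodic case and the lower sign the antiperiodic one. The Hamiltonian is $H=-\sum_{\langle x,y\rangle}\sigma(x)\sigma(y)$, and $\beta>\beta_c$ is fixed.

Let $\sigma^x$ be $\sigma$ with spin $x$ flipped, and let $\nabla_xf=f(\sigma^x)-f(\sigma)$. Spin $x$ flips at rate $c_x=\min[1,e^{-\beta\nabla_xH}]$. For a set $V$ of sites, put

$$\Gamma_V(f,h)=\tfrac12\sum_{x\in V}c_x\nabla_xf\,\nabla_xh,\qquad \mathcal E_V(f)=\langle\Gamma_V(f,\bar f)\rangle .$$

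We omit $V$ when it is the whole lattice. The spectral gap is $\lambda_\pm(B,L)=\min\mathcal E(f)/\mathrm{Var}f$.

Let $M_j$ be the magnetization of column $j$ and $M=\sum_jM_j$. In the periodic case with $BL$ even, the probability that $M$ stays positive up to time $t$ decays as $e^{-t/\tau}$, where

$$1/\tau=\min\{\mathcal E(f)/\langle f^2\rangle:\ f=0\text{ on }\{M\le0\}\}.$$

This is the reversal time studied in [3].

Write $\gamma=2\beta+\ln\tanh\beta$ for the reduced interface tension. The two largest eigenvalues of the transfer matrix define $\xi^{-1}=\ln(\Lambda_0/\Lambda_1)$, and [1,12]

$$\xi=(1+o(1))\sqrt{\frac{\pi B}{2\sinh\gamma}}\;e^{\gamma B}.$$

An antiperiodic system much shorter than $\xi$ holds one interface. We define its diffusion coefficient by

$$D_B=\pi^{-2}L_0^2\,\lambda_-(B,L_0),\qquad L_0=\lceil\xi^{2/3}\rceil .$$

Finally, put $q=0$ in the periodic case and $q=\pi/L$ in the antiperiodic case, and let

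$$Q=\xi^{-2}+q^2,\qquad \hat M=\sum_je^{iqj}M_j .$$

**Theorem.** *Fix $\beta>\beta_c$ and $\epsilon>0$, and let $B\to\infty$. Then $D_B=e^{o(B)}$. The following hold uniformly in $L\ge e^{\epsilon B}$ in the periodic case, and in $L\ge\xi^{2/3}$ in the antiperiodic case.*

*(i) $\lambda_\pm(B,L)=(1+o(1))\,D_BQ$.*

*(ii) In the periodic case with $BL$ even,*

$$\tau=(1+o(1))\frac{\xi^2}{D_B}=(1+o(1))\,\frac{\pi B\,e^{2\gamma B}}{2D_B\sinh\gamma}.$$

*(iii) In equilibrium, uniformly in $t\ge0$,*

$$\langle\overline{\hat M(0)}\hat M(t)\rangle/\langle|\hat M|^2\rangle=e^{-D_BQt}+o(1).$$

Constants $C,c>0$ do not depend on $B$ or $L$. We write $X\simeq Y$ if $X/Y\to1$, and $X\lesssim Y$ if $X\le e^{o(B)}Y$. A quantity is *negligible* if it is $O(e^{-AB})$ for every $A$. Unlabelled norms are $L^2$ norms.

Besides the FKG and Griffiths inequalities and the random-cluster representation [13], we use three known facts.

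- **(K1)** The transfer matrix is positive definite. Its first eigenvector is even under spin reversal and its second is odd. All other eigenvalues are at most $e^{-\gamma}\Lambda_0$ [12].
- **(K2)** In the plane, the two-point function is the same for free and plus boundaries, and tends to $m_*^2>0$ at large distance. At the dual temperature it equals $e^{-\gamma j+o(j)}$ at distance $j$ along an axis [14]. At that temperature, the magnetization at the centre of a box with plus boundary decays exponentially in the size of the box [15].
- **(K3)** Suppose that $N$ sites can be ordered so that at most $w$ bonds join any initial segment to the remaining sites. Then their relaxation time, under any boundary condition, is at most $CN^2e^{Cw}$ [4,16].

## III. Theoretical framework

### A. transfer matrix

On the infinite cylinder the columns form a reversible Markov chain, with kernel $P$ and stationary law $\varpi$. Let $\theta=e^{-1/\xi}$, and let $\phi$ be the normalized odd eigenfunction with eigenvalue $\theta$.

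The densities $p_j(\eta,\eta')=P^j(\eta,\eta')/\varpi(\eta')$ and the weights $\varpi(\eta)$ are at least $e^{-CB}$. Hence (K1) gives, for $j\ge j_0=C_0B$ with $C_0$ a large integer,

$$p_j(\eta,\eta')=\bigl[1+\theta^j\phi(\eta)\phi(\eta')\bigr]\bigl[1+O(e^{CB-\gamma j})\bigr].\tag{1}$$

Since $p_{j_0}>0$ and $\phi$ is odd, $1\le\|\phi\|_\infty^2\le e^{j_0/\xi}$. In particular $p_j\le3$ for $j\ge j_0$. On either torus, the law of at most $L/2$ consecutive columns has density at most $C\xi$ with respect to the stationary chain.

Choose the sign of $\phi$ so that $b=\varpi(M_0\phi)\ge0$. The longitudinal two-point function is $(b/B)^2\theta^j+O(e^{-\gamma j})$. By the Griffiths inequalities and (K2), it tends to the planar one as $B\to\infty$. Letting then $j\to\infty$ gives $b\simeq m_*B$. It follows that $\phi=\lim_j\theta^{-j}P^jM_0/b$ is increasing, so the all-plus column has $\phi(+)\ge1$.

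### B. the hidden Ising chain

Let $L_1=\lceil e^{C_1B}\rceil$, where $C_1=C_1(\beta)$ is fixed in Section IV D. For now assume $L\le2L_1$. Take $\ell=C_2B\ge2j_0$, with $C_2$ an even integer so large that $L_1e^{CB-\gamma\ell}\to0$ for the constant in (1).

Choose integer positions $x_k$ around the torus, with spacings $\ell$ or $\ell+1$. Let $\eta_k$ be the column at $y_k=x_k+\ell/2$. The columns strictly between $\eta_{k-1}$ and $\eta_k$ form *slab* $k$.

In the joint law of the $\eta_k$, drop the second factor of (1), and keep the conditional laws of the slabs. Every probability changes by a factor $1+o(1)$, uniformly. So do all variances, mean conditional variances and Dirichlet forms. We use this modified measure $\tilde\mu$ in place of the Gibbs measure whenever convenient.

Now introduce a spin $s_k=\pm1$ at $x_k$ through the identity

$$1+\theta^{y_k-y_{k-1}}\phi(\eta_{k-1})\phi(\eta_k)=\tfrac12\sum_{s_k}\bigl[1+s_k\theta^{x_k-y_{k-1}}\phi(\eta_{k-1})\bigr]\bigl[1+s_k\theta^{y_k-x_k}\phi(\eta_k)\bigr].$$

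Each bracket is a convex combination of the two functions $1\pm\theta^{j_0}\phi(+)\phi$, which are within a factor 2 of $p_{j_0}(\cdot,\pm)$. It is therefore positive, and it changes by a bounded factor when one lattice spin flips.

Write $E$ for expectation in the resulting joint law of $(\sigma,s)$. This law has the following exact properties.

- Given $\sigma$, the $s_k$ are independent, and the law of $s_k$ depends only on $\eta_{k-1}$ and $\eta_k$.
- Given $s$, the $\eta_k$ are independent, and the law of $\eta_k$ depends only on $s_k$ and $s_{k+1}$.
- The $s_k$ form a periodic or antiperiodic Ising ring with bond weights $1+\theta^{x_{k+1}-x_k}s_ks_{k+1}$.

We say that bond $k$ carries a *wall* if $s_k\ne s_{k+1}$. Walls are independent with odds $\simeq\ell/2\xi$, conditioned on the parity of their number. On a bond of length $\ell$ without a wall, $\phi(\eta_k)$ has mean $s_k/\cosh(\ell/2\xi)$. Thus

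$$E\bigl[(\phi(\eta_k)-s_k)^2\mid s_k=s_{k+1}\bigr]\lesssim1/\xi.\tag{2}$$

Define a symmetric matrix $A$ by

$$\Delta_k=(As)_k=\sum_{k'=k\pm1}\frac{\cosh(|x_k-x_{k'}|/\xi)\,s_k-s_{k'}}{\xi\sinh(|x_k-x_{k'}|/\xi)}.\tag{3}$$

Direct calculation gives $\Delta_k=A_{kk}(s_k-E[s_k|s_{k-1},s_{k+1}])$. Put $\partial_kv=\frac12(v|_{s_k=1}-v|_{s_k=-1})$. Then $\mathcal G=\sum_k\Delta_k\partial_k$ is minus the generator of a heat-bath dynamics with update rates $A_{kk}$.

**Lemma 1.** *For any spacings, the gap of $\mathcal G$ is at least the smallest eigenvalue $a$ of $A$. The same holds for a segment with fixed end spins, with $A$ restricted to the free spins.*

*Proof.* The operator $\mathcal G$ does not raise the degree of a multilinear polynomial. Its diagonal block in degree $p$ is the sum of $p$ copies of $A$, one acting on each index, compressed to the symmetric tensors that vanish when two indices coincide. The eigenvalues of this block are at least $pa$, and $a>0$ by diagonal dominance. ∎

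A *window* $I$ is a set of consecutive columns, and $E_I$ denotes expectation given the lattice spins outside $I$. Let $I_k$ be the window strictly between $\eta_{k-2}$ and $\eta_{k+1}$. For $f=f(\sigma)$ put

$$\mathcal V(f)=\sum_kE|f-E_{I_k}f|^2 .$$

Let $\mathrm{Var}_k$ denote variance over $s_k$ given the other hidden spins.

**Lemma 2.** *We have*

$$E\,\mathrm{Var}(f|s)\le2\mathcal V(f),\qquad \sum_kE\,\mathrm{Var}_k(E[f|s])\le\mathcal V(f).$$

*If $\hat s$ is a subfamily of the hidden spins with gaps of at most $N$ bonds, then $E\,\mathrm{Var}(f|\hat s)\le CN^2\mathcal V(f)$. The same bounds hold between two fixed hidden spins, for $f$ supported at least two slabs away from them.*

*Proof.* The function $E_{I_k}f$ does not depend on slab $k$. Its mean given $(s,\eta)$ does not depend on $\eta_k$, and its mean given $s$ does not depend on $s_k$. By Jensen's inequality, $E|f-E_{I_k}f|^2$ therefore bounds each of three mean variances: that of $f$ over slab $k$, that of $E[f|s,\eta]$ over $\eta_k$, and that of $E[f|s]$ over $s_k$.

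The third of these gives the second inequality. The first inequality follows from the Efron–Stein inequality, applied to the slabs and then to the $\eta_k$. For the last claim, apply Lemma 1 to each segment, where $a\ge c/(\ell N^2)$ and $A_{kk}\le C/\ell$. ∎

### C. local relaxation

A window can relax slowly if its boundary columns favour neither phase. The next lemma shows that this costs at most one factor $\xi$, and that the cost can almost always be avoided by enlarging the window.

**Lemma 3.** *There are integers $r=r(B)\to\infty$, with $r\le B$, for which the following holds. Let $I$ have at most $3r\ell$ columns, and let $I^+$ be $I$ extended by $r\ell$ columns to the left. There is an event $\mathcal B_I$ of negligible probability, determined by $I^+\setminus I$, such that for all $f$*

$$E\bigl[(1_{\mathcal B_I^c}+\xi^{-1}1_{\mathcal B_I})\,|f-E_If|^2\bigr]\lesssim\mathcal E_{I^+}(f).\tag{4}$$

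*Proof.* We use the Gibbs measure. First fix a small $\delta>0$, and put $w=\lfloor\delta B\rfloor$ and $r=\lceil\delta^{-2}\rceil$. Let $\mu_j^{\eta\eta'}$ and $Z_j^{\eta\eta'}$ be the measure and partition function of the tube of columns $(0,j)$ with boundary columns $\eta,\eta'$. A *circuit* is a closed path winding around the short direction.

*Step 1: one interface.* The ratio $\rho_j=Z_j^{+-}/Z_j^{++}$ is the probability that the two ends are not connected in the wired random-cluster model. It increases with $j$. By (1) and $\phi(+)\ge1$, it is at most $Cj/\xi$ for $j\ge\ell$.

Under any boundary condition, a range of $w/3$ columns contains a dual circuit with probability $\gtrsim1/\xi$. Indeed, by (K2), for each $\gamma'>\gamma$ there are a distance $l$ and a fixed box in which a dual connection over distance $l$ has probability at least $e^{-\gamma'l}$. Join $\lfloor B/l\rfloor$ translates of this event by FKG, and close the circuit at bounded cost. Hence

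$$1/\xi\lesssim\rho_j\lesssim1/\xi\qquad(w\le j\le4r\ell).\tag{5}$$

Also by (K2), a given dual site is connected to distance $w/20$ with probability at most $e^{-cw}$, whatever the bonds outside that box. So, given a dual circuit in the last $w/3$ columns, there is an open circuit in $(j-w,j-w/2)$ with probability at least $1/2$. It is not connected to the minus end, so it is coloured plus with probability at least $1/2$. Dividing by $\rho_j$ gives

$$\mu_j^{+-}\bigl(\text{plus circuit in }(j-w,j)\bigr)\ge p,\qquad p=e^{-o(B)}.\tag{6}$$

*Step 2: a general boundary column.* The ratio $z(\eta)=Z_{3w}^{\eta-}/Z_{3w}^{\eta+}$ is decreasing in $\eta$, and $z(-\eta)=1/z(\eta)$. Let $p(\eta)$ be the $\mu_{3w}^{\eta-}$-probability of a plus circuit in $(0,w)$.

Decompose according to the leftmost such circuit. Changing the right boundary from plus to minus multiplies each term by at least $\rho_{2w}$. Therefore

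$$p(\eta)\ge\frac{\rho_{2w}}{z(\eta)}\,\mu_{3w}^{\eta+}\bigl(\text{plus circuit in }(0,w)\bigr)\gtrsim\frac1{\xi z(\eta)}.\tag{7}$$

The last step uses monotonicity in $\eta$, (5), and the mirror image of (6).

*Step 3: a sweep.* Consider $\mu=\mu_N^{\eta\eta'}$ with $\ell\le N\le4r\ell$. Starting from the all-minus state, resample the block $(0,3w)$. Next resample $(j-w,j+w)\cap(0,N)$ for $j=3w,4w,\dots$, until the right end is reached. Finally resample $(0,3w)$ again.

Write $\delta_-$ for the point mass on the all-minus state. After the first update, the law on columns $\ge w$ stochastically dominates $\kappa\mu_{3w}^{+-}+(1-\kappa)\delta_-$, with $\kappa=p(\eta)$.

Suppose that on these columns it dominates $\kappa\mu_j^{+-}+(1-\kappa)\delta_-$. Condition on the rightmost circuit in (6). This shows that, on columns $\le j-w$, the measure $\mu_j^{+-}$ dominates $p\mu'+(1-p)\delta_-$ for any Gibbs measure $\mu'$ of a longer tube. Take $\mu'=\mu_{j+w}^{+-}$, or $\mu'=\mu$ if the next block reaches the right end. That block update is monotone and preserves $\mu'$. So the new law dominates $p\kappa\mu'+(1-p\kappa)\delta_-$ on columns $\ge w$.

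After the final update, the law on the whole tube dominates $\kappa\mu+(1-\kappa)\delta_-$, with $\kappa\ge p(\eta)p^{N/w}\gtrsim p(\eta)$.

Now update each block at rate one. With probability $c(\delta)>0$, exactly the above sequence occurs in unit time. A monotone reversible chain has an increasing eigenfunction $h$ of mean zero belonging to its gap $\lambda'$. Evaluating it after unit time from the all-minus state gives

$$e^{-\lambda'}h(-)\ge(1-c(\delta)\kappa)\,h(-).$$

Since $h(-)<0$, we get $\lambda'\ge c(\delta)\kappa$.

By (K3), with the sites ordered row by row, each block has relaxation time at most $e^{C\delta B}$. By (7) and spin reversal, the relaxation time of the tube is therefore

$$\lesssim e^{C\delta B}\,\xi\,\min\{z(\eta),1/z(\eta)\}.\tag{8}$$

*Step 4: good columns.* Call $\eta$ *good* if this minimum is at most $e^{\delta B}/\xi$. On the infinite cylinder, the bound on dual connections shows that, with probability at least $1-e^{-c\delta B}$, the ranges $(-3w,0)$ and $(0,3w)$ contain open circuits of the same cluster. These circuits have the same sign.

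Given the outermost plus circuits in these two ranges, column 0 dominates its law in the tube $(-3w,3w)$ with plus ends. In that tube $z(\sigma_0)$ has mean $\rho_{6w}\lesssim1/\xi$. Markov's inequality and spin reversal give $\varpi(\text{not good})\le e^{-c\delta B}$.

Let $\mathcal B_I$ be the event that none of the columns at distances $\ell,2\ell,\dots,r\ell$ to the left of $I$ is good. Its probability is at most $C\xi(3e^{-c\delta B})^r\le C\xi e^{-cB/\delta}$.

Each of these $r$ columns is the left boundary of a tube that ends where $I$ ends. The conditional variance over such a tube bounds the mean conditional variance over $I$. Apply (8) to each tube on the event that its left boundary is good, and sum. This bounds the part of (4) on $\mathcal B_I^c$. On $\mathcal B_I$, apply (8) to the shortest tube, bounding the minimum by 1.

We obtain (4) with an extra factor $e^{C\delta B}$. The constants $C,c$ in the exponents do not depend on $\delta$. Letting $\delta\to0$ sufficiently slowly with $B$ proves the lemma. ∎

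## IV. Derivation of the results

Put

$$n=\lfloor e^{\min(\epsilon,\gamma)B/20}\rfloor,\qquad d=n\ell .$$

Then $n^{13}\lesssim\min(L,\xi)$, and every positive power of $n$ dominates the factors hidden in $\lesssim$.

### A. interface diffusion coefficient

A *cell* consists of hidden spins $s_0,\dots,s_n$ with spacing $\ell$, together with the columns from $\eta_0$ to $\eta_{n-1}$. Given its end spins, its interior is independent of all other hidden spins, and its law does not depend on $L$. Superscripts, as in $E^{+-}$ and $\mathcal E^{+-}$, indicate the end spins. Under $E^{+-}$ there is a single, uniformly placed wall, except with probability $O(d^2/\xi^2)$.

The *core* $W$ runs from $\eta_{2r}$ to $\eta_{n-2r}$. With $k_0=2r+1$ and $k_1=n-2r-1$, define

$$S=\sum_{k_0<k\le k_1}\Delta_k,\qquad R=\sup_{h=h(\sigma_W)}\frac{(E^{+-}[Sh])^2}{\mathcal E^{+-}(h)},\qquad D=\frac4R.\tag{9}$$

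We prove the theorem with $D$ in place of $D_B$. Part (i) at $L=L_0$ then gives $D\simeq D_B$.

By symmetry and (3), $E^{+-}S=0$. So the supremum is attained at the function $G(\sigma_W)$ of mean zero that satisfies

$$E^{+-}[\Gamma_W(G,h)]=E^{+-}[Sh]\quad\text{for all }h(\sigma_W).\tag{10}$$

In particular $\mathcal E^{+-}(G)=E^{+-}[SG]=R$.

Equation (10) is the Poisson equation of a reversible chain on $\sigma_W$. Its stationary law is within a factor $e^{CB}$ of the free Gibbs measure on $W$. By (K3) its gap is at least $e^{-CB}$, and its smallest weight is at least $e^{-CBd}$. Its mixing time is thus at most $e^{CB}$, and so $\|G\|_\infty\le e^{CB}$.

**Lemma 4.** *We have $D=e^{o(B)}$. There is an odd function $g(\sigma_W)$, with $|g|\le1$, such that*

$$\mathcal E^{+-}(g)\le(1+o(1))\frac{4D}{d^2},\qquad E^{++}(1-g)^2\lesssim\frac{n^2}{\xi^2},\qquad \mathcal E^{++}(g)\lesssim\frac{n^3}{\xi^2}.$$

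*Proof.* The sum defining $S$ telescopes:

$$\ell S=(s_{k_1}-s_{k_1+1})-(s_{k_0}-s_{k_0+1})+O(n\ell^2/\xi^2).$$

Let $a_k(h)$ be the $E^{+-}$-mean of $h$ given a single wall at bond $k$. Then

$$E^{+-}[Sh]=\frac{2+o(1)}d\bigl[a_{k_1}(h)-a_{k_0}(h)\bigr]+O(n\|h\|/\xi).\tag{11}$$

Take $h=\sum_k\phi(\eta_k)$, summed over the core. By (2), the right side of (11) is $\simeq4/\ell$. A flip in column $\eta_k$ changes $h$ exactly as it changes $\phi(\eta_k)-\phi(\eta_{k+1})$, and the latter has mean square $\lesssim1/n$. Since flips change weights by bounded factors, $\mathcal E^{+-}(h)\lesssim1$. Hence $R\gtrsim1$.

For each $I_k$ meeting $W$, apply Lemma 3 to $G\cdot\Pr(s_0=+,s_n=-|\sigma)^{1/2}$. The second factor does not depend on the spins in $I_k^+$. The events $\mathcal B_{I_k}$ contribute negligibly because $\|G\|_\infty\le e^{CB}$. Thus $\mathcal V(G)\lesssim R$ under $E^{+-}$.

Write $a_k=a_k(G)$, and let $v_k$ be the corresponding conditional variance. Lemma 2 gives

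$$\sum_kv_k+\sum_k(a_{k+1}-a_k)^2\lesssim nR,\qquad\|G\|^2\lesssim n^2R.\tag{12}$$

Inserting (12) in (11) yields $R\lesssim\sqrt R$. Therefore $R=e^{o(B)}$ and $a_{k_1}-a_{k_0}\simeq dR/2$.

By (12), we can choose $i,j\in[k_0,k_1]$, within $\sqrt n$ of $k_0$ and $k_1$ respectively, with $v_i,v_j\lesssim\sqrt n$. Also $|a_i-a_{k_0}|+|a_j-a_{k_1}|\lesssim n^{3/4}$, so $a_j-a_i\simeq dR/2$.

Apply to $G$ the affine map that sends $a_i$ to $-1$ and $a_j$ to $1$, and truncate to $[-1,1]$. Call the result $g_{+-}$. It satisfies

$$\mathcal E^{+-}(g_{+-})\le(1+o(1))\,4D/d^2 .$$

Given a single wall at $i$, its mean square distance from $-1$ is $\lesssim n^{-3/2}$. The same holds for its distance from $1$ given a single wall at $j$.

Set $g_{-+}(\sigma)=-g_{+-}(-\sigma)$, $g_{++}=1$ and $g_{--}=-1$. Let $u_\pm(\sigma)$ and $u'_\pm(\sigma)$ be the conditional probabilities of $s_i=\pm$ and $s_j=\pm$. Define

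$$g=\sum_{\alpha,\alpha'=\pm}u_\alpha u'_{\alpha'}\,g_{\alpha\alpha'} .$$

This function is odd, and

$$\nabla_xg=\sum(u_\alpha u'_{\alpha'})(\sigma^x)\,\nabla_xg_{\alpha\alpha'}+\sum g_{\alpha\alpha'}\,\nabla_x(u_\alpha u'_{\alpha'}).$$

The square of the first sum is at most $|\nabla_xg_{+-}|^2+4(u_-u'_+)(\sigma^x)$. Since $E^{+-}[u_-u'_+]\lesssim n^2/\xi^2$, the last term contributes $\lesssim n^3/\xi^2$ to the energy.

The second sum vanishes unless $x$ lies in one of four columns. Take $x$ in $\eta_{i-1}$ or $\eta_i$. The odds $u_+/u_-$ change by a bounded factor under a flip, so

$$|\nabla_xu_+|^2\le C\min(u_+,u_-)\le C\Pr(s_i\ne s_{i+1}|\sigma).$$

The mean square of the second sum is then at most

$$CE^{+-}\bigl[1_{s_i\ne s_{i+1}}(g_{+,s_j}-g_{-,s_j})^2\bigr]\lesssim n^{-1}n^{-3/2}+n^2/\xi^2 .$$

The two columns at $j$ are treated in the same way. All these contributions are $o(D/d^2)$, which proves the first bound.

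Under $E^{++}$, the probability that $(s_i,s_j)\ne(+,+)$ is $\lesssim n^2/\xi^2$. This gives the second bound. The third follows from $\mathcal E^{++}(g)\le CBd\,E^{++}(1-g)^2$. ∎

### B. most slowly decaying mode

This subsection applies to all $L$ in the theorem. For $L>2L_1$, the law of the spins in a cell agrees, within a factor $1+o(1)$, with that on the periodic torus of length $L_1$. The same is true of the infinite cylinder.

Place $\lfloor L/d\rfloor$ cells side by side. Let $g_c$ be the copy of $g$ in cell $c$, and put

$$F=d\sum_ce^{iqcd}g_c,\qquad\Phi=\sum_je^{iqj}\phi(\sigma_j),\qquad\chi=\frac{1\mp\theta^L}{1\pm\theta^L}.$$

The end spins of a cell differ with probability $\simeq\chi d/2\xi$. The $g_c$ have disjoint supports, so Lemma 4 gives

$$\mathcal E(F)\le(1+o(1))\,2LD\chi/\xi.\tag{13}$$

Cells with equal ends contribute a relative error $\lesssim n^4/\min(L,\xi)$.

By (K1),

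$$\langle\phi(\sigma_0)\phi(\sigma_j)\rangle=\frac{\theta^j\pm\theta^{L-j}}{1\pm\theta^L}+O\bigl(e^{CB-\gamma\min(j,L-j)}\bigr).$$

We sum over $j$, using the boundedness of $\phi$ when $\min(j,L-j)=O(B)$. This gives

$$\|\Phi\|^2\simeq\frac{2L\chi}{\xi Q},\tag{14}$$

which is of order $L\min(L,\xi)$.

**Lemma 5.** *For each fixed $p<\infty$,*

$$\|F-\Phi\|_p+\|\hat M/b-\Phi\|_p\le C_p\,n^{-1/3}\|\Phi\|.$$

*Proof.* Up to a uniform error $O(d)$, each difference has the form $d\sum_ce^{iqcd}y_c$. Here the $y_c$ are translates of a bounded odd function $y$ of one cell.

In the stationary chain, $\varepsilon:=\|y\|\lesssim n^{-1/2}$. For $F$ this follows from Lemma 4 and (2). For $\hat M$ it follows from (K1), because $M_0/b-\phi$ is orthogonal to $1$ and $\phi$.

Work first in the stationary chain, and keep every second cell. Place $y$ in the middle half of $2d$ steps, and define

$$T_th(\eta)=\langle e^{ty}h(\sigma_{2d})\mid\sigma_0=\eta\rangle .$$

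For $|t|\le1$ we have $T_t=P^{2d}+tU+O(t^2)$ in operator norm on $L^2(\varpi)$. Since $p_{d/2}\le3$, we have $\|U\|\le C\varepsilon$. Since $y$ is odd, $(1,U1)=0$.

Consider two unit vectors whose components orthogonal to the constants have norms $\alpha$ and $\alpha'$. The matrix element of $P^{2d}+tU$ between them is at most

$$1-\frac d{2\xi}(\alpha^2+\alpha'^2)+C|t|\varepsilon(\alpha+\alpha').$$

Consequently

$$\|T_t\|\le1+Ct^2+C\min\bigl(|t|\varepsilon,\ t^2\varepsilon^2\xi/d\bigr).$$

Put $N=L/d$ and $V=N[1+\varepsilon^2\min(N,\xi/d)]$. Let $\Sigma$ be a sum of the retained $y_c$ with real coefficients of modulus at most 1. Multiplying the operator norms gives $\langle e^{\pm\Sigma/\sqrt V}\rangle\le C$. Hence $\|\Sigma\|_p\le C_p\sqrt V$, and $d^2V\lesssim\|\Phi\|^2/n$.

On the torus, split the sum into even and odd cells, real and imaginary parts, and three arcs. The change of measure on each arc costs a factor $(C\xi)^{1/p}$. This is below $n^{1/10}$ for large $p$, and smaller $p$ follow by monotonicity of the norms. ∎

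Thus $\|F\|\simeq\|\Phi\|$. Since $F$ is odd, it has mean zero, and (13) and (14) give

$$\lambda_\pm\le\mathcal E(F)/\|F\|^2\le(1+o(1))\,DQ.\tag{15}$$

### C. absence of slower modes

Assume $L\le2L_1$ and write $\lambda=\lambda_\pm$. Choose a complex eigenfunction $f$ for $\lambda$, with $\|f\|=1$, that is also an eigenfunction of the shift by one column. Every column then contributes $\lambda/L$ to $\mathcal E(f)$.

*Coarse spins.* Put $m=(n^2+1)\ell$. Since $L\ge m^2$, the torus can be divided into intervals of length $m$ or $m+1$. Divide each interval into $n$ cells and one extra bond. The hidden spins at the ends of the intervals are the *coarse spins* $\hat s_i$. They form an Ising ring of the same type, with its own $\hat A$, $\hat\Delta_i$ and $\hat{\mathcal G}$ defined by (3).

The quadratic form of $\hat A$ is, within a factor $1+o(1)$,

$$\sum_i\bigl(|h_i-h_{i+1}|^2/m+m|h_i|^2/\xi^2\bigr),$$

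with periodic or antiperiodic $h$. By Lemma 1, the gap of $\hat{\mathcal G}$ is at least $(1-o(1))mQ$.

Let $u=E[f|\hat s]-Ef$. Lemmas 2 and 3 and the bound (15) give

$$E\,\mathrm{Var}(f|\hat s)\lesssim n^4\xi\lambda\lesssim n^4\xi^{-1/3}\to0 .$$

Hence $\|u\|\simeq1$.

Solve $\hat{\mathcal G}v=\bar u$. Let $E_i$ be expectation given all coarse spins except $\hat s_i$, and put

$$e_i=E_i[\hat s_i\hat\Delta_i],\qquad\zeta_i^2=E\bigl[e_i|\partial_iv|^2\bigr].$$

The bound on the gap of $\hat{\mathcal G}$ gives

$$\sum_i\zeta_i^2=E[\bar v\,\hat{\mathcal G}v]\le\frac{1+o(1)}{mQ}.\tag{16}$$

Let $\omega_i$ equal 1 at coarse site $i$ and 0 at all other coarse sites, and let it solve $\omega''=\omega/\xi^2$ in between. By convexity, $\sum_i\omega_i\le1$. Applied to such a function, (3) gives minus the jump of its derivative. By symmetry of $A$, it follows that $\hat\Delta_i=\sum_k\omega_i(x_k)\Delta_k$. We obtain the exact identity

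$$\|u\|^2=E[\bar uf]=\sum_i\sum_k\omega_i(x_k)\,E[\partial_iv\,\Delta_k\,f].\tag{17}$$

We will bound its right side by $(1+o(1))\sqrt{\lambda/(DQ)}$.

*Wall statistics.* If $\hat s_{i-1}\ne\hat s_{i+1}$, then $e_i\simeq2/m$. A given bond between these two spins then carries a wall with $E_i$-probability $\simeq\ell/2m$. If $\hat s_{i-1}=\hat s_{i+1}$, the two quantities are $2m/\xi^2$ and $\ell m/2\xi^2$. In both cases the wall probability is $\simeq\ell e_i/4$.

Two given bonds both carry walls with probability $O(\ell^2/\xi^2)$, and $e_i\gtrsim n^2/\xi^2$. Write $1_{\ne}$ and $1_=$ for the indicators that the ends of a given cell differ or agree. For cells and sites between coarse sites $i-1$ and $i+1$, we conclude that

$$E_i[1_{\ne}]\simeq de_i/4,\qquad E_i[\Delta_k^2]\lesssim e_i,\qquad E_i[1_=\Delta_k^2]\lesssim e_i/n.\tag{18}$$

In the last bound $k$ is interior to the cell.

*A bound for error terms.* Suppose that $|Y|\le e^{CB}|\partial_iv|$, and that $E_IY=0$ for a window $I$ allowed in Lemma 3. Then $E[Yf]=E[Y(f-E_If)]$. The Cauchy–Schwarz inequality and (4) give

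$$|E[Yf]|\lesssim\bigl(\|Y\|+\xi^{-1}\zeta_i\bigr)\sqrt{\lambda/L}.\tag{19}$$

Here we used that $\Pr(\mathcal B_I|\hat s)$ is negligible. Indeed, it depends on at most three consecutive coarse spins, and each pattern of these has probability at least $e^{-CB}$.

The condition $E_{I_k}Y=0$ holds whenever $Y$ is $\Delta_k$ times a function of the other hidden spins.

Let $\omega_i(c)$ be the value of $\omega_i$ at the middle of cell $c$, and let $S_c$ be the copy of $S$ in that cell. We make three changes in (17). For each we list, for fixed $i$, the number of error terms and the bound on $\|Y\|$ that follows from (18).

| Change | Number of terms | Norm of each |
|---|---|---|
| Drop sites $k$ that occur in no $S_c$ | $\lesssim n$ | $\lesssim\zeta_i$ |
| Replace $\omega_i(x_k)$ by $\omega_i(c)$ | $\lesssim n^2$ | $\lesssim\zeta_i/n$ |
| Drop the part with equal cell ends | $\lesssim n^2$ | $\lesssim\zeta_i/\sqrt n$ |

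By (19) and (16), the total error is

$$\lesssim n^{3/2}\sqrt{\lambda/L}\,\sum_i\zeta_i\lesssim n^{-1/2}\sqrt{\lambda/Q}.\tag{20}$$

What remains of (17) is

$$\sum_cE[Z_c1_{\ne}S_cf],\qquad Z_c=\sum_i\omega_i(c)\,\partial_iv .$$

*The main term.* Fix a cell, and let $1_{+-}$ indicate its end spins. The conditional mean of $Z_c1_{+-}$ given $\sigma$ does not depend on $\sigma_W$. Summation by parts therefore gives

$$E[Z_c1_{+-}\Gamma_W(G,f)]=E\Bigl[Z_c1_{+-}\,f\sum_{x\in W}J_x\Bigr],$$

where

$$J_x=-\tfrac12\Bigl[c_x(\sigma)+c_x(\sigma^x)\frac{\tilde\mu(\sigma^x)}{\tilde\mu(\sigma)}\Bigr]\nabla_xG .$$

Unless $x$ lies in an end column of $W$, the quantity $J_x$ is a function of $\sigma_W$. Let $J^{\rm l}$ and $J^{\rm r}$ be the sums of $J_x$ over the left and right end columns. Put $Y^{\rm l}=J^{\rm l}-E^{+-}[J^{\rm l}|\sigma_W]$, and define $Y^{\rm r}$ likewise. Equation (10) states that

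$$\sum_{x\in W}J_x=E[S|\sigma]+Y^{\rm l}+Y^{\rm r}.$$

The hidden spins are independent given $\sigma$, so

$$E[Z_c1_{+-}S_cf]=E[Z_c1_{+-}\Gamma_W(G,f)]-E[Z_c1_{+-}(Y^{\rm l}+Y^{\rm r})f].\tag{21}$$

The variable $Y^{\rm l}$ depends only on $W$ and the columns back to $\eta_{2r-1}$. Let $I$ be the window strictly between $\eta_{-1}$ and $\eta_{2r}$. Condition on the cell ends, the coarse spins and the lattice spins outside $I$. The columns from $\eta_0$ up to $W$ then have a law that depends only on $s_0$ and $\eta_{2r}$. Hence $E_I[\partial_iv\,1_{+-}Y^{\rm l}]=0$.

Moreover, $|Y^{\rm l}|\le e^{CB}$ and $E^{+-}|Y^{\rm l}|^2\le CBR$. The same statements hold on the right. For each $i$, the last term of (21) thus produces $O(n)$ terms of type (19), each of norm $\lesssim\sqrt n\,\zeta_i$ by (18). Their total again obeys (20).

The case of end spins $-+$ follows by spin reversal.

Given the cell ends, $Z_c$ is independent of $\Gamma_W(G,G)$, whose mean is $R$. The cores are disjoint. By Cauchy–Schwarz, the square of the sum of all main terms is at most

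$$R\,\mathcal E(f)\sum_cE\bigl[|Z_c|^21_{\ne}\bigr].$$

Now $|Z_c|^2\le\sum_i\omega_i(c)|\partial_iv|^2$ and $\sum_cd\,\omega_i(c)\simeq m$. So (18) and (16) give

$$\sum_cE\bigl[|Z_c|^21_{\ne}\bigr]\le(1+o(1))\frac m4\sum_i\zeta_i^2\le\frac{1+o(1)}{4Q}.$$

Since $R=4/D=e^{o(B)}$, the error (20) is of smaller order than this bound on the main terms. Identity (17) becomes

$$1-o(1)\le(1+o(1))\sqrt{\lambda/(DQ)} .$$

Together with (15), this proves (i) for $L\le2L_1$.

### D. arbitrarily long systems

Let $L>2L_1$ and $\lambda_1=\lambda_+(B,L_1)$. We have shown that $\lambda_1\simeq D/\xi^2$, so $\lambda_1\ge\xi^{-3}$ for large $B$.

Consider a window of $L_1$ columns with any boundary condition. Divide it into two end layers of $\lceil\xi^2\rceil$ columns and a middle part. By (1), the law of the middle agrees within a factor $1+o(1)$ with its law on the periodic torus of length $L_1$.

Let $h$ be a function on the window, and let $\tilde h$ be its conditional mean given the middle. Three bounds are available.

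- By (K3), $\|h-\tilde h\|^2\le e^{CB}\mathcal E_{\rm layers}(h)$.
- For $x$ interior to the middle, Jensen's inequality gives $\mathcal E_x(\tilde h)\le\mathcal E_x(h)$.
- For $x$ in an end column of the middle, $\mathcal E_x(\tilde h)\le2\mathcal E_x(h)+C\|h-\tilde h\|^2$.

Applying the gap inequality of that torus to $\tilde h$, we get

$$(1-o(1))\,\lambda_1\mathrm{Var}\,h\le\sum_j\kappa_j\mathcal E_j(h).\tag{22}$$

Here $\mathcal E_j$ is the contribution of column $j$. The weight $\kappa_j$ equals 1 in the interior of the middle, $\Omega=e^{CB}$ on the rest of the window, and 0 outside. The constant in $\Omega$ does not depend on $C_1$.

Write minus the generator of the long system as $\mathcal H=\sum_j\mathcal H_j$, with one term per column. Then $0\le\mathcal H_j\le2B$, and terms at distance two or more commute. By (22), the operator $\mathcal H_\kappa=\sum_j\kappa_j\mathcal H_j$ satisfies $\mathcal H_\kappa^2\ge(1-o(1))\lambda_1\mathcal H_\kappa$.

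Sum this over all translates of the window. With $K(l)=\sum_j\kappa_j\kappa_{j+l}$, we obtain

$$\sum_{j,k}K(j-k)\,\mathcal H_j\mathcal H_k\ge(1-o(1))\,\lambda_1L_1\mathcal H .$$

We have $K(l)\le K(0)=L_1+O(\xi^2\Omega^2)$ and $K(0)-K(1)\le2\Omega^2$. Products of commuting terms are nonnegative. For neighbouring terms,

$$\mathcal H_j\mathcal H_{j+1}+\mathcal H_{j+1}\mathcal H_j\ge-2B(\mathcal H_j+\mathcal H_{j+1}).$$

It follows that

$$K(0)\,\mathcal H^2\ge\bigl[(1-o(1))\lambda_1L_1-CB\Omega^2\bigr]\mathcal H .$$

Fix $C_1$ so that $L_1\ge\xi^4\Omega^2$. Then $\lambda_\pm(B,L)\ge(1-o(1))\lambda_1\simeq DQ$. With (15), this completes the proof of (i).

### E. magnetization reversal times

The spectral measure of $F/\|F\|$ is supported on $[\lambda_\pm,\infty)$. By (15) and (i), its mean is $(1+o(1))\lambda_\pm$. By Jensen's inequality, the normalized autocorrelation of $F$ lies between $e^{-(1+o(1))\lambda_\pm t}$ and $e^{-\lambda_\pm t}$. Lemma 5 transfers this to $\hat M$ and proves (iii).

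For (ii), let $h$ vanish on $\{M\le0\}$. When $BL$ is even, no flip joins $\{M>0\}$ to $\{M<0\}$. Thus $h(\sigma)-h(-\sigma)$ has mean zero and the same Rayleigh quotient as $h$. This gives $1/\tau\ge\lambda_+$.

For the converse, put $F'=F/\|\Phi\|$, $M'=M/(b\|\Phi\|)$ and $\delta=n^{-1/6}$. Take

$$h=(F'-\delta)_+\,\psi,\qquad\psi=\min\{1,(2M'/\delta)_+\}.$$

This function vanishes on $\{M\le0\}$. By Lemma 5 and the oddness of $F'$, we have $\|h\|^2\to1/2$. Its gradient is

$$\nabla_xh=\psi(\sigma^x)\,\nabla_x(F'-\delta)_++(F'-\delta)_+\nabla_x\psi .$$

The energy of the first term is at most $\mathcal E(F'_+)\le\frac12\mathcal E(F')$, again by oddness.

The second term vanishes unless $F'>\delta$ and $M'<2\delta/3$. Also $\sum_x|\nabla_x\psi|^2\le1$ for large $B$. So its energy is at most

$$\bigl\langle|F'-M'|^2\,1_{|F'-M'|>\delta/3}\bigr\rangle .$$

This is negligible, because Lemma 5 holds for every $p$. By (15), $1/\tau\le(1+o(1))D/\xi^2$. This proves (ii), and the theorem follows. ∎

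## V. Discussion

A long Ising torus below the critical temperature has the slowest relaxation rate of a Glauber chain, with the correlation length of the cylinder and the diffusion coefficient of a single rough interface. We end with four comments.

- **Why the length drops out.** The factor $\chi=\tanh(L/2\xi)$ appears in both (13) and (14). The mean number of interfaces, $\chi L/2\xi$, sets the speed at which the magnetization diffuses. The variance of the magnetization is proportional to the same number. A master equation whose rates always correspond to two interfaces loses this cancellation once $L$ is comparable to $\xi$.

- **Earlier data.** For $B=8$ and $\beta=0.46$, Ref. [3] measured $\tau=1.23\times10^3$ at $L=32$ and $1.21\times10^3$ at $L=64$. Its single-strip theory gave $1.24\times10^3$ and $2.76\times10^3$. The measured independence of $L$ is what the theorem suggests, although these systems are too narrow to test an asymptotic statement. In [3] the interface position is expressed in units of magnetization, which multiplies the diffusion coefficient by $(2m_*B)^2$.

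- **Other dynamics.** The proof uses only that the rates are reversible, bounded above and below, dependent on nearest neighbours, and invariant under translations and spin reversal. It therefore covers heat-bath dynamics as well, with the corresponding $D_B$.

- **What is not proved.** We characterize $D_B$ by the antiperiodic gap and by the variational formula (9), but do not evaluate it beyond $D_B=e^{o(B)}$. The theorem does not cover tori of bounded aspect ratio, and it gives no rate for the $o(1)$ terms. It concerns ordinary periodic boundaries rather than the helical ones simulated in [3].
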